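\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\im{\mathrm{i}}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\Var{\mathrm{Var}}\def\Bin{\mathrm{Bin}}\def\Poi{\mathrm{Poi}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A uniform approximation theorem for Galton-Watson}

\smallskip

\centerline{\Large\bf processes in varying environments}

\bigskip\bigskip

{\narrower{\narrower

\noindent\textit{Abstract}: We couple a Galton-Watson process in varying environments with a continuous-state branching process built from its offspring distributions. On the space scale $k$, the two paths stay within $O(k^{-2/5}\log^2k)$ of each other outside an event whose probability is of the same order. The only assumption is a two-sided bound on the discrete cumulants, which follows from the condition in the scaling limit theorem of Fang, Li and Liu. No moments, no regularity in time and no limit process are required. The exponent $2/5$ cannot be improved by any choice of the continuous-state process.

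\medskip

\noindent\textit{Key words and phrases}: Galton-Watson processes; continuous-state; varying environments; strong approximation; optimal rate.

\par}\par}

\section{Introduction}

Let $g_n(s)=\sum_jp_n(j)s^j$, $n\ge0$, be probability generating functions. In the associated {\it Galton-Watson process in varying environments} (GWVE process) $\{Z_n\}$, the individuals of generation $n$ reproduce independently, each having $j$ children with probability $p_n(j)$. Thus
\[
\E[s^{Z_{n+1}}\mid Z_0,\dots,Z_n]=g_n(s)^{Z_n},\qquad 0\le s\le1.
\]
Kersting and Vatutin (2017) give an account of these processes.

Large populations are described by continuous-state branching processes. For a constant environment this goes back to Feller (1951) and Lamperti (1967), and Grimvall (1974) found the exact conditions for convergence. Kurtz (1978) and Borovkov (2002) treated varying environments with finite variances. Bansaye and Simatos (2015) allowed infinite variances. Their limits, the {\it continuous-state branching processes in varying environments} (CBVE processes), were constructed by Fang and Li (2022); see also Gumenyuk et al.\ (2022). The result closest to ours is Theorem~2.5 of Fang, Li and Liu (2022), which gives weak convergence in the Skorokhod space under a condition on generating functions. These limit theorems give no bound on the error. Quantitative results have been obtained in other settings: Kammerer and Stummer (2010) compared the laws of two branching processes with Poisson offspring, and Konakov et al.\ (2026) coupled Markov chains with diffusions. We know of no error bound in path space for general offspring distributions.

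In this paper we strengthen the continuous-state approximation of Fang, Li and Liu (2022) to a coupling in the uniform metric, under a weaker hypothesis and with the optimal polynomial rate. As in Kolmogorov's uniform limit theorem for sums, for which see Arak and Zaitsev (1988), the comparison is made with an {\it accompanying} process. The error is at most $Ck^{-2/5}\log^2k$, and in general no CBVE process achieves $o(k^{-2/5})$. The upper and lower bounds differ by the factor $\log^2k$, which we have not been able to remove.

The proof uses the skeleton of individuals with marked descendants. That the skeleton is conditionally Poisson in a continuous-state process is well known; see Duquesne and Winkel (2007) and Kurtz and Rodrigues (2011). We attach a continuous mass to the skeleton of the discrete process, and show that this mass has almost the law of a CBVE process. Here we use the Charlier-Parseval identity of Zacharovas and Hwang (2010) and the loss of entropy under thinning, an idea found in Harremo\"es et al.\ (2010). The paths are then compared by means of the Skorokhod embedding.

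The main results are stated in Section~2. The accompanying process and an auxiliary process are constructed in Section~3. In Section~4 the auxiliary process is compared with the accompanying process in law and with the GWVE process path by path. Section~5 contains the proofs of the main theorems.

\section{Preliminaries and main results}

By a {\it discrete-time CBVE process} we mean a Markov chain $\{Y_n\}$ in $[0,\infty]$ such that, for $\lambda>0$,
\begin{equation}\label{cb}
\E[\e^{-\lambda Y_{n+1}}\mid Y_n=y]=\e^{-y\psi_n(\lambda)},\quad
\psi_n(\lambda)=b_n\lambda+\int_{(0,\infty]}(1-\e^{-\lambda u})\nu_n(\d u),
\end{equation}
where $b_n\ge0$ and $\int(1\wedge u)\nu_n(\d u)<\infty$. Every CBVE process observed at deterministic times is of this form. In the processes we construct, $\psi_n\neq0$ and $\nu_n$ is a finite measure on $(0,\infty)$. Letting such a chain move at finitely many fixed times gives a CBVE process with admissible parameters in the sense of Fang and Li (2022).

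Fix a number $T$ of generations, suppose that $g_n(0)<1$, and put $f_n(x)=1-g_n(1-x)$. Given $\theta_T\in(0,1)$, define the {\it weights}
\begin{equation}\label{weights}
\theta_n=f_n(\theta_{n+1}),\qquad 0\le n<T.
\end{equation}
Then $(1-\theta_n)^{Z_n}$ is a martingale, and $\theta_n$ is the natural mass of an individual of generation $n$. The first theorem applies to every environment.

\begin{theorem}\label{t1}
For each $A\ge1$ there is a constant $C_A$ with the following property. Suppose that $\max_{n\le T}\theta_n\le\theta\le1/2$, and put
\[
L=\log(1/\theta),\qquad \varepsilon=C_A\,\theta^{2/5}L^2.
\]
Then there are cumulants $\psi_0,\dots,\psi_{T-1}$ such that, for every integer $z\ge0$, the GWVE process with $Z_0=z$ and the process \eqref{cb} with $Y_0=\theta_0z$ can be coupled so that
\begin{equation}\label{main}
\P\Big\{\max_{0\le n\le T}\big|(\theta_nZ_n)\wedge(AL)-Y_n\wedge(AL)\big|>\varepsilon\Big\}\le\varepsilon.
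\end{equation}
\end{theorem}

Now let $Z_k$ be a GWVE process for each $k\ge1$. Let $\gamma_k$ be a non-decreasing integer-valued c\`adl\`ag function with $\gamma_k(0)=0$, and set
\[
X_k(s)=k^{-1}Z_k(\gamma_k(s)),\qquad
v_k(r,t;\lambda)=-\log\E[\e^{-\lambda X_k(t)}\mid X_k(r)=1].
\]
We give $[0,\infty]$ the metric $d(x,y)=|\e^{-x}-\e^{-y}|$. For a fixed $t>0$, consider the condition:
\begin{itemize}
\item[(B)] There are $0<l\le U<\infty$ such that $l\le v_k(r,t;1)\le U$ for all $r\in[0,t]$ and all large $k$.
\end{itemize}
Condition (A) of Fang, Li and Liu (2022) requires the generating functions to approximate a given branching mechanism with an error that is summable over the generations. By their Theorem~2.2, it implies (B) for every $t$. Their Theorem~2.5 states that under (A) the process $X_k$ converges weakly to the CBVE process $X$ with that mechanism, provided that $X_k(0)$ converges to $X(0)$. Condition (B) requires neither a limit nor a drift of bounded variation.

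\begin{theorem}\label{t2}
Suppose that (B) holds, as it does under (A). Then for all large $k$ the process $X_k$ can be coupled with a CBVE process $Y_k$ with admissible parameters so that $Y_k(0)=X_k(0)$ and
\[
\P\Big\{\sup_{0\le s\le t}d(X_k(s),Y_k(s))>Ck^{-2/5}\log^2k\Big\}\le Ck^{-2/5}\log^2k,
\]
where $C$ depends only on $l$ and $U$. In particular, $\{X_k\}$ and $\{Y_k\}$ have the same weak limit points in $D[0,t]$.
\end{theorem}

To see that the exponent is optimal, let $m=\lfloor k^{2/5}\rfloor$ and $j=\lfloor k^{3/5}\rfloor$. Consider the critical process in a constant environment given by
\begin{equation}\label{example}
g_k(s)=1-j^{-1}+j^{-1}s^j,\qquad Z_k(0)=jm,\qquad \gamma_k(s)=\lfloor ms\rfloor.
\end{equation}
Here $km[g_k(1-\lambda/k)-(1-\lambda/k)]\to\lambda^2/2$ locally uniformly. By Remark~2.4 of Fang, Li and Liu (2022), condition (A) holds and the limit is the Feller diffusion.

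\begin{theorem}\label{t3}
There is $c>0$ such that, for all large $k$, every coupling of the process \eqref{example} with any discrete-time CBVE process $Y$, whatever its initial law, satisfies
\[
\P\Big\{\max_{0\le n\le m}d(k^{-1}Z_k(n),Y_n)>ck^{-2/5}\Big\}>ck^{-2/5}.
\]
Hence the exponent $2/5$ cannot be increased in Theorem~\ref{t1} or Theorem~\ref{t2}.
\end{theorem}

\begin{remark}\rm
The lower bound also holds for the Skorokhod metric on $D[0,1]$. Indeed, a time change that moves points by less than $1/(2m)$ does not alter $X_k$ at time $1$ or at the times $(n+1/2)/m$. Note also that Theorem~\ref{t2} concerns $Y_k$ and not the limit $X$. No rate of convergence to $X$ follows from (A), since the parameters may converge arbitrarily slowly.
\end{remark}

\section{Skeletons and accompanying processes}

In this section and the next, $C$ and $c$ denote positive constants depending at most on $A$, and $a\asymp b$ means $ca\le b\le Ca$. We may assume that $\theta$ is small, since otherwise \eqref{main} is trivial for large $C_A$. Put
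\[
\varphi_n(x)=f_n(x\theta_{n+1})/\theta_n,\qquad a_n=1-\varphi_n'(1),\qquad
\delta_n(\kappa)=1-\varphi_n(\kappa)/\kappa.
\]
The function $\varphi_n$ is concave, with $\varphi_n(0)=0$ and $\varphi_n(1)=1$.

\begin{lemma}\label{l.delta}
For $2\le\kappa\le1/\theta$ we have $a_n\asymp\delta_n(2)$ and
\begin{equation}\label{delta}
\delta_n(\kappa)\asymp\theta_n^{-1}\sum_{j\ge2}p_n(j)(1\wedge j\theta_{n+1})(1\wedge j\kappa\theta_{n+1}).
\end{equation}
Moreover $\varphi_n'(\kappa)\le1-\delta_n(\kappa)$. If $\kappa\le1/(3\theta)$, then $1-C\delta_n(\kappa)\le\varphi_n'(x)\le1$ for $1\le x\le2\kappa$.
\end{lemma}

\pf We have
\[
\theta_n\delta_n(\kappa)=\sum_{j\ge2}p_n(j)\int_0^{\theta_{n+1}}j(1-x)^{j-1}\Big[1-\Big(\frac{1-\kappa x}{1-x}\Big)^{j-1}\Big]\d x.
\]
The bracket is $\asymp1\wedge j\kappa x$, and $\e^{-2jx}\le(1-x)^{j-1}\le\e^{-jx/2}$. This gives \eqref{delta}. Next, $\theta_na_n=\sum_jp_n(j)\P\{\Bin(j,\theta_{n+1})\ge2\}$, and the probability is $\asymp(1\wedge j\theta_{n+1})^2$ for $j\ge2$. By concavity, $\varphi_n'(x)\le\varphi_n(x)/x$ and
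$\varphi_n'(2\kappa)\ge[\varphi_n(3\kappa)-\varphi_n(2\kappa)]/\kappa\ge1-3\delta_n(3\kappa)$. The last assertions follow.\qed

We shall see in Section~5 that it suffices to treat the case
\begin{equation}\label{horizon}
a_0+\dots+a_{T-1}\le CL.
\end{equation}
Then $\sum_n\delta_n(\kappa)\le C\kappa L$. Fix a small absolute constant $c_0>0$. We cut $\{0,\dots,T-1\}$ into consecutive {\it blocks}, closing a block as soon as its sum of the $\delta_n(\kappa)$ exceeds $c_0$. There are at most $C\kappa L$ blocks, and each has sum at most $c_0+1$.

Let $q_n=\kappa\theta_n$. Colour each individual of generation $T$ red with probability $q_T$. Going backwards, colour an individual of generation $n$ red if it has a red child, and otherwise with probability $[q_n-f_n(q_{n+1})]/[1-f_n(q_{n+1})]$. All choices are independent. Let $N_n$ be the number of red individuals in generation $n$. We call $N$ the {\it $\kappa$-skeleton}.

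Given $Z_n$, the variable $N_n$ is $\Bin(Z_n,q_n)$. Read forwards, the coloured population is a two-type branching process. A red parent has $j$ children, exactly $r\ge1$ of them red, with probability
\[
q_n^{-1}p_n(j)\P\{\Bin(j,q_{n+1})=r\}.
\]
We then speak of a {\it red family} of size $j$. With the remaining probability $\delta_n(\kappa)$ it has no red child. Every parent without red children, whether red or not, has the offspring distribution
\[
\hat p_n(j)=p_n(j)(1-q_{n+1})^j/[1-f_n(q_{n+1})].
\]
In particular, $N$ is a GWVE process with $f_n(x)$ replaced by $f_n(q_{n+1}x)/q_n$.

\begin{lemma}\label{l.skel}
Suppose that \eqref{horizon} holds and $\theta^{-2/5}\le\kappa\le1/(4\theta)$. For any initial law, with probability at least $1-\theta$,
\[
|N_n/\kappa-\theta_nZ_n|\le C\kappa^{-1/2}(L+\theta_nZ_n),\qquad 0\le n\le T.
\]
\end{lemma}

\pf For $|\lambda|\le\sqrt\kappa$ let
\[
\mathcal E_n(\lambda)=\Big(1+\frac\lambda\kappa\Big)^{N_n}\Big(1-\frac{\lambda\theta_n}{1-q_n}\Big)^{Z_n-N_n}.
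\]
The two bases have mean one under the probabilities $q_n$ and $1-q_n$, so $\E\mathcal E_n(\lambda)=1$. The conditional expectation of $\mathcal E_{n+1}(\lambda)$ given the coloured past is $\mathcal E_n(\lambda')$, where
\[
\lambda'=\frac{1-q_n}{1-f_n(q_{n+1})}[\varphi_n(\kappa+\lambda)-\varphi_n(\kappa)].
\]
For a parent that is not red this is a direct computation with $\hat p_n$. The factor of a red parent is then determined, since the two factors again have mean one.

By Lemma~\ref{l.delta}, $1-C\delta_n(\kappa)\le\lambda'/\lambda\le1$. Start from $\pm\sqrt\kappa$ at the last generation of a block and iterate backwards. If $c_0$ is small, we obtain martingales $\mathcal E_n(\lambda_n)$ on the block with $\sqrt\kappa/2\le|\lambda_n|\le\sqrt\kappa$. We treat $\{T\}$ as one more block. By Doob's inequality, all these martingales stay below $\theta^{-4}$ with probability at least $1-\theta$.

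Put $B_n=\theta_n(Z_n-N_n)/(1-q_n)$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\[
\log\mathcal E_n(\lambda_n)\ge\lambda_n(N_n/\kappa-B_n)-(N_n/\kappa+B_n).
\]
Hence $|N_n/\kappa-B_n|\le2\kappa^{-1/2}(4L+N_n/\kappa+B_n)$. It remains to note that $\theta_nZ_n=q_nN_n/\kappa+(1-q_n)B_n$ and $q_n\le1/4$.\qed

The skeleton has the constant weights $1/\kappa$. This will reduce Theorem~\ref{t1} to the following situation, which we assume until the end of Section~4:
\begin{itemize}
\item[(H)] $\theta_n=\theta$ for all $n$, \eqref{horizon} holds, and $Z_0$ is binomial with mean $y_0/\theta$.
\end{itemize}
We set
\[
K=\theta^{-2/5},\qquad q=K\theta=K^{-3/2},\qquad H=(4A+2)L.
\]
From now on, $N$ and the blocks refer to $\kappa=K$. When considering one generation, we write $p_j,\hat p_j,f,\delta$ for $p_n(j),\hat p_n(j),f_n,\delta_n(K)$. Lemma~\ref{l.delta} gives $1-C\delta\le f'(q)\le1-\delta$ and
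\begin{equation}\label{sums}
\sum_{j\ge2}p_j(1\wedge j\theta)(1\wedge jq)\le C\theta\delta,\qquad
\sum_{j\ge2}p_j(1\wedge jq)^2\le Cq\delta.
\end{equation}

Call $j\ge2$ {\it small} if $jq\le1$ and {\it large} otherwise. Define
\[
(u_j,\nu_j,\tilde p_j)=
\begin{cases}
\Big((j-1)\theta,\ \dfrac{jp_j}{(j-1)\theta},\ p_j(1-q)^j+\dfrac{p_j}{j-1}\Big),& j\text{ small},\\[3mm]
\big(j\theta,\ p_j/\theta,\ p_j(1-q)^j\big),& j\text{ large}.
\end{cases}
\]
The {\it accompanying process} $Y$ starts from $y_0$ and has the cumulants
\begin{equation}\label{psi}
\psi(\lambda)=p_1\lambda+\sum_{j\ge2}\nu_j(1-\e^{-\lambda u_j}).
\end{equation}
Thus $Y_{n+1}$ is $p_1Y_n$ plus a sum of jumps. A jump of {\it type} $j$ has size $u_j$, and the number of them is Poisson with mean $Y_n\nu_j$.

The {\it auxiliary process} $\tilde Y$ also starts from $y_0$, and $\tilde Y_{n+1}$ is again $p_1\tilde Y_n$ plus a sum of jumps. Each red family of size $j\ge2$ gives one jump of type $j$. In addition there are {\it free jumps}, whose numbers are conditionally independent and Poisson with means $\tilde Y_n\tilde p_j/\theta$. Let
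\[
\rho=\sum_jj\hat p_j=\frac{(1-q)f'(q)}{1-f(q)},\qquad
\tilde\rho=p_1+\theta^{-1}\sum_{j\ge2}\tilde p_ju_j.
\]

\begin{lemma}\label{l.psi}
We have $|\psi(1)-1|\le C\theta\delta$ and $K-\psi(K)\ge K\delta/2$. Moreover, $1-C\delta\le\rho\le1-\delta$ and $|\rho-\tilde\rho|\le Cq\delta$.
\end{lemma}

\pf For $1\le\lambda\le K$ and $x=\lambda\theta$, the difference $\theta\psi(\lambda)-f(x)$ equals
\[
\sum_{j\text{ small}}p_j\int_0^xj[\e^{-(j-1)s}-(1-s)^{j-1}]\d s-\sum_{j\text{ large}}p_j[\e^{-jx}-(1-x)^j].
\]
The coefficient of $p_j$ is at most $j^2x^3$ in the first sum and at most $jx^2\e^{-jx}$ in the second. Both bounds are at most $C\lambda x(1\wedge j\theta)(1\wedge jq)$. By \eqref{sums}, $|\psi(\lambda)-\varphi(\lambda)|\le C\lambda^2\theta\delta$. Taking $\lambda=1$ and $\lambda=K$ gives the first two assertions. Since $f(q)=q(1-\delta)$, we have $0\le f'(q)-\rho\le Cq\delta$. Finally,
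\[
\tilde\rho-f'(q)=\sum_{j\text{ small}}p_j\P\{\Bin(j,q)\ge2\}-\sum_{j\text{ large}}p_jjq(1-q)^{j-1},
\]
and both sums are at most $Cq\delta$ by \eqref{sums}.\qed

\section{Approximation of the auxiliary process}

We first compare $\tilde Y$ with $Y$. We use the bound
\begin{equation}\label{bh}
d_{TV}(\Bin(n,p),\Poi(np))\le p\wedge np^2,
\end{equation}
see Barbour and Hall (1984). We also use the Charlier polynomials, defined by $\e^{-\lambda z}(1+z)^n=\sum_rC_r^\lambda(n)z^r/r!$. They form an orthogonal basis of $L^2(\Poi(\lambda))$, with squared norms $r!\lambda^r$.

Consider one step of $(N,\tilde Y)$, started from $\tilde Y=y\in(0,H]$ and $N\sim\Poi(\lambda)$, where $\lambda=Ky$. Let $J$ be the collection of the types of the jumps. Let $N'$ be the new number of red individuals, and let $\lambda'$ be $K$ times the new value of $\tilde Y$. By Poisson splitting, $J$ has exactly the law of the jumps of $Y$ from the state $y$. Given $J$,
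\[
N'=S+\sum_{i\in J}R_i
\]
with independent summands. Here $S\sim\Poi(\lambda p_1)$. For a jump of large type $j$, $R_i\sim\Bin(j,q)$. For a jump of small type $j$, $R_i$ is $0$ with probability $1/j$ and is $\Bin(j,q)$ otherwise. In both cases $\mu_i:=\E R_i=Ku_j$, so $\lambda'=\lambda p_1+\sum_i\mu_i$.

Let $w=w(J,\cdot)$ be the density of the conditional law of $N'$ with respect to $\Poi(\lambda')$. Put
\[
V=\sum_{i\in J}\mu_i(1\wedge\mu_i),\qquad G=(V/\lambda')\mathbf 1_{\{\lambda'\ge1\}}\le1.
\]

\begin{lemma}\label{l.chi}
If $\lambda'\ge1$, then $\|w-1\|_{L^2(\Poi(\lambda'))}\le CqG$. If $\lambda'<1$, then $\|w-1\|_{L^1(\Poi(\lambda'))}\le4qV$.
\end{lemma}

\pf For $z\in\mathbb C$ let $F_i(z)=\e^{-\mu_iz}\E(1+z)^{R_i}$ and $F=\prod_iF_i$. If $F(z)=\sum_rc_rz^r$, then $w=\sum_rc_r(\lambda')^{-r}C_r^{\lambda'}$. Hence
\begin{equation}\label{parseval}
\|w-1\|_2^2=\sum_{r\ge1}\frac{r!\,c_r^2}{(\lambda')^r}
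=\frac{\lambda'}\pi\int_{\mathbb C}|F(z)-1|^2\e^{-\lambda'|z|^2}\d^2z.
\end{equation}
The function $B(z)=(1+qz)\e^{-qz}$ satisfies $|B(z)-1|\le\e^{2q^2|z|^2}-1$. For a large type, $F_i=B^j$. For a small type, $\mu_i=(j-1)q<1$ and
\[
F_i(z)-1=\mu_i\int_0^z\e^{\mu_i(s-z)}[B(s)^{j-1}-1]\d s.
\]
In both cases we get
\[
|F_i(z)-1|\le Cq\mu_i(1\wedge\mu_i)|z|^2\exp\{|z|^2/16+2q\mu_i|z|^2\}.
\]
Also $|F_i(z)|\le\e^{\mu_i|z|^2/8}$. This is clear for a large type. For a small type it follows from the last display if $|z|\le24$, and from $|F_i(z)|\le\e^{3\mu_i|z|}$ otherwise. For $\lambda'\ge1$ we conclude that $|F(z)-1|\le CqV|z|^2\e^{\lambda'|z|^2/4}$. Now \eqref{parseval} gives the first bound.

If $\lambda'<1$, all types are small. For $r\ge1$ we have $\P\{R_i=r\}=(\mu_i/r)\P\{\Bin(j-1,q)=r-1\}$, and the same identity holds with both laws replaced by $\Poi(\mu_i)$. By \eqref{bh}, the $\ell^1$ distance between the law of $R_i$ and $\Poi(\mu_i)$ is at most $4q\mu_i^2$. Summing over $i$ gives the second bound.\qed

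\begin{lemma}\label{l.G}
We have
\[
\E[G\mid N]\le CL\delta\Big(1+\frac N{1+\lambda}\Big),\qquad
\E[V;\lambda'<1]\le C(\E\e^{-\lambda'}-\e^{-\lambda}).
\]
\end{lemma}

\pf On $\{\lambda'\ge\lambda/2\}$ we have $G\le3\sum_i1\wedge[\mu_i(1\wedge\mu_i)/(1+\lambda)]$. A jump of type $j$ contributes to this sum at most
\[
K(1+H)(1\wedge j\theta)(1\wedge jq)/(1+\lambda).
\]
Given $N$, the mean number of such jumps is at most $(N+2\lambda)p_j/q$. By \eqref{sums}, this event gives the required contribution.

It remains to bound $\P\{1\le\lambda'<\lambda/2\mid N\}$, and we may suppose that $\lambda>2$. The part of $\lambda'$ coming from $\lambda p_1$ and from the free jumps of small type is independent of $N$. By Lemma~\ref{l.psi} and \eqref{sums}, its mean is at least $\lambda(1-C\delta)$ and its variance is at most $C\lambda\delta$. Chebyshev's inequality bounds the probability by $C\delta$ when $\delta$ is below a fixed constant. For larger $\delta$ this bound is trivial.

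On $\{\lambda'<1\}$, the variable $V$ is at most $1$ and only small types occur. By the Mecke formula and \eqref{sums},
\[
\E[V;\lambda'<1]\le\e^{1-y\psi(K)}\Big(1\wedge y\sum_{j\text{ small}}\nu_j(Ku_j)^2\Big)\le C\e^{-y\psi(K)}(1\wedge\lambda\delta).
\]
By Lemma~\ref{l.psi}, $\E\e^{-\lambda'}-\e^{-\lambda}\ge\e^{-y\psi(K)}(1-\e^{-\lambda\delta/2})$. This proves the second bound.\qed

\begin{prop}\label{p.tv}
Stop each of $Y$ and $\tilde Y$ when it first exceeds $H$. The total variation distance between the laws of the stopped paths is at most $CL^2/K$.
\end{prop}

\pf \emph{Step~1.} In the one-step experiment above, let $\E_*$ denote expectation when the conditional law of $N'$ given $J$ is replaced by $\Poi(\lambda')$. Take $h:\mathbb N\to[0,2]$ and put $\bar h=\E[h(N)\mid J,N']$, with $\bar h=1$ where $w=0$. One step carries the measure $h\cdot\Poi(\lambda)$ to a measure with density $w\bar h$ relative to $\E_*$. Define
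\[
h^\circ=\begin{cases}w\bar h,&\lambda'\ge1,\\ (w\wedge1)\bar h+(1-w)^+,&\lambda'<1.\end{cases}
\]
Lemmas~\ref{l.chi} and \ref{l.G} give
\begin{equation}\label{l1}
\E_*|w\bar h-h^\circ|\le Cq(\E\e^{-\lambda'}-\e^{-\lambda}).
\end{equation}
Let $\Phi(x)=x\log x-x+1$. We claim that
\begin{equation}\label{entropy}
\E_*\Phi(h^\circ)\le\E\Phi(h(N))+Cq^2L^3\delta.
\end{equation}
On $\{\lambda'<1\}$, convexity gives $\Phi(h^\circ)\le w\Phi(\bar h)$. On $\{\lambda'\ge1\}$ we use the identity $\Phi(w\bar h)=w\Phi(\bar h)+w\bar h\log w+1-w$. It follows that
\begin{equation}\label{split}
\E_*\Phi(h^\circ)\le\E\Phi(\bar h)+\E[h(N)\log w;\lambda'\ge1].
\end{equation}

Let $N^-$ be the number of red parents with a red child. Then $N-N^-$ is $\Poi(\lambda\delta)$ and is independent of $(N^-,J,N')$. Hence $\bar h$ is a conditional expectation of $h^-=\E[h(N)\mid N^-]$. Since $\E[C_r^\lambda(N)\mid N^-]=C_r^{\lambda(1-\delta)}(N^-)$, we have $\Var\,h^-\le(1-\delta)\sigma^2$, where $\sigma^2=\Var\,h(N)$. The function $\Phi(x)-x^2/4$ is convex on $[0,2]$, so
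\begin{equation}\label{gain}
\E\Phi(\bar h)\le\E\Phi(h^-)\le\E\Phi(h(N))-\delta\sigma^2/4.
\end{equation}

We have $w\log w\le(w-1)+(w-1)^2$ and $w\log^2w\le(w-1)^2$. By Lemma~\ref{l.chi}, both $\E[\log w\mid J]$ and $\E[\log^2w\mid J]$ are therefore at most $Cq^2G^2$ on $\{\lambda'\ge1\}$. Write $h_0=h(N)-\E h(N)$. By the Cauchy-Schwarz inequality, the last term of \eqref{split} is at most
\[
Cq^2\E G+C\big(\E[h_0^2G]\big)^{1/2}\big(q^2\E G\big)^{1/2}.
\]
Lemma~\ref{l.G} gives $\E G\le CL\delta$. We have $\E\e^{N/(1+\lambda)}\le C$. Splitting according to whether $N\le3L(1+\lambda)$, the same lemma gives $\E[h_0^2G]\le CL^2\delta(\sigma^2+\theta^2)$. So the last term of \eqref{split} is at most $\delta\sigma^2/4+Cq^2L^3\delta$. Together with \eqref{gain}, this proves \eqref{entropy}.

\emph{Step~2.} We may suppose that $0<y_0\le H$. Record the types of the jumps in each generation, and freeze the record and $N$ when the mass exceeds $H$. Let $Q_n$ be the law of the record of $Y$ up to time $n$, together with a variable that is conditionally $\Poi(KY_n)$. Let $h_n$ be the density with respect to $Q_n$ of the record of $\tilde Y$ together with $N_n$. This density exists because $\tilde Y_n=0$ implies $N_n=0$. The map taking $h_n$ to $h_{n+1}$ comes from a Markov kernel, so it is a contraction from $L^1(Q_n)$ to $L^1(Q_{n+1})$. By \eqref{bh}, $\|h_0-1\|_1\le2q$.

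Put $\tilde h_0=1$ and $\tilde h_{n+1}=\tilde h_n^\circ\wedge2$, where Step~1 is applied for each fixed record. If the record is frozen or the mass is $0$, put $\tilde h_{n+1}=\tilde h_n$. Since $\Phi(x)\ge\Phi(x\wedge2)+(x-2)^+\log2$, summing \eqref{entropy} gives
\[
Q_T(\Phi(\tilde h_T))+\log2\sum_{n<T}Q_{n+1}\big((\tilde h_n^\circ-2)^+\big)\le Cq^2L^3\cdot KL=CL^4/K^2.
\]
The right-hand sides of \eqref{l1}, integrated over the records, form a telescoping sum bounded by $Cq$. Thus $\|h_T-\tilde h_T\|_1\le Cq+CL^4/K^2$. Finally, $\Phi(x)\ge(x-1)^2/4$ on $[0,2]$, so $\|\tilde h_T-1\|_1\le CL^2/K$.\qed

We turn to the comparison of paths. For a bounded $X$, or one with enough exponential moments,
\begin{equation}\label{mgf}
\log\E\e^{t(X-\E X)}\le\tfrac12t^2\E[X^2\e^{|tX|}].
\end{equation}
If $\log\E[\e^{\pm t\eta_n}\mid\mathcal F_n]\le t^2s_n$ for some $t>0$, where $\eta_n$ is $\mathcal F_{n+1}$-measurable and $s_n\ge0$ is deterministic, then Doob's inequality gives
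\begin{equation}\label{doob}
\P\Big\{\max_r\Big|\sum_{n\le r}\eta_n\Big|>t\sum_ns_n+3L/t\Big\}\le2\theta^3.
\end{equation}

\begin{prop}\label{p.path}
Suppose that $y_0\le H$, and let $\tilde\tau$ be the first time at which $\tilde Y$ exceeds $H$. There is a coupling under which, with probability at least $1-C\theta$,
\[
|\theta Z_n-\tilde Y_n|\le CL/K,\qquad 0\le n\le\tilde\tau\wedge T.
\]
\end{prop}

\pf \emph{Step~1: estimates for one generation.} Call $j$ {\it light} if $j\le K$ and {\it heavy} otherwise. A light $j\ge2$ is small. Put $\varpi=\sum_{j>K}\hat p_j$. Since $\hat p_j\le2p_j\e^{-jq}$ and $\rho\le1$, we get from \eqref{sums} that
\begin{equation}\label{var}
\theta\sum_{j\ge2}j^2\e^{jq/2}\hat p_j\le\frac{C\delta}K,\qquad
\theta\sum_{j>K}j\hat p_j\le\frac{C\delta}{K^2},\qquad \varpi\le\frac1K.
\end{equation}
For heavy $j$ we have $\tilde p_j=\hat p_j(1+O(1/K))$. For light $j\ge2$,
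\[
(j-1)^2\tilde p_j=j(j-1)p_j(1-q)^j+(j-1)p_j[1-(1-q)^j]=j(j-1)\hat p_j(1+O(q)).
\]
Let $\alpha$ and $s^2$ be the mean and variance of $\hat p$ conditioned on $j\le K$. Let $\tilde s^2=\sum_{2\le j\le K}(j-1)^2\tilde p_j$. Then $0\le1-\alpha\le1-\rho+\sum_{j>K}j\hat p_j$, and
\[
(1-\varpi)s^2=\sum_{j\le K}j(j-1)\hat p_j+(1-\varpi)\alpha(1-\alpha).
\]
Consequently
\begin{equation}\label{light}
\theta(s^2+\tilde s^2)\le C\delta/K,\qquad \theta|(1-\varpi)s^2-\tilde s^2|\le C\delta/K^2.
\end{equation}

\emph{Step~2: the coupling.} First generate the skeleton and all red families, which are shared by $Z$ and $\tilde Y$. In generation $n$ there remain $m_n=Z_n-N_n^-$ parents with offspring law $\hat p$. Their families have to be coupled with the free jumps.

For each generation take a Poisson random measure on $(0,\infty)\times\{j>K\}$ with intensity $\d x\,\hat p_j$. The free jumps of heavy type $j$ are its points with $x\le x_j:=\tilde Y_n\tilde p_j/(\theta\hat p_j)$. Put $x_*=-\varpi^{-1}\log(1-\varpi)=1+O(1/K)$, with $x_*=1$ if $\varpi=0$. The $i$-th parent has a heavy family if $((i-1)x_*,ix_*]$ contains a point, and its size is then the type of the first such point.

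The sum of the light free jumps is compound Poisson with variance $\theta\tilde Y_n\tilde s^2$. Replace it by a sum of $M$ independent variables, each equal to $u_j$ with probability $\tilde Y_n\tilde p_j/(\theta M)$ for $2\le j\le K$, and to $0$ otherwise. Choose $M$, depending on $\tilde Y_n$, so large that the law changes by at most $\theta/T$ in total variation and the variance by a factor $1+O(1/K)$. The law of $\tilde Y$ then changes by at most $\theta$, so it suffices to treat the modified process.

For each block take a Brownian motion $W$. Embed in $W$, one after another, the variables $\theta(j-\alpha)$ belonging to the light families of $Z$ in this block. Starting again from time $0$, embed in the same $W$ the centred light summands of $\tilde Y$. We use Skorokhod's embedding by exit times from randomly chosen intervals. The skeleton, the Poisson measures, the Brownian motions and the randomizing variables are independent, and neither process is used to construct the other. By the strong Markov property, $(N,Z)$ and $(N,\tilde Y)$ have the required laws.

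All embedded variables are bounded by $\theta K=q$. By Kac's moment formula, each embedding time $\chi$ satisfies $\E\chi^r\le r!q^{2(r-1)}\E\chi$. Hence
\begin{equation}\label{kac}
\log\E\e^{t(\chi-\E\chi)}\le2t^2q^2\E\chi,\qquad |t|\le1/(2q^2).
\end{equation}
The same holds if a parent with a heavy family is assigned the time $0$. Let $\Gamma_n$ and $\tilde\Gamma_n$ be the Brownian times used by $Z$ and $\tilde Y$ from the start of the block to generation $n$.

\emph{Step~3: the recursion.} Put $D_n=\theta Z_n-\tilde Y_n$, and let $\ell_n$ be the number of red families of large size. A red family adds $\theta$ more to $\theta Z_{n+1}$ than to $\tilde Y_{n+1}$ unless it is large, in which case it adds the same to both. Therefore
\begin{align}
D_{n+1}-\rho_nD_n={}&(\rho_n-\tilde\rho_n)\tilde Y_n+\theta(1-\rho_n)N_n^--\theta\ell_n+\eta_n\nonumber\\
&+[W(\Gamma_{n+1})-W(\Gamma_n)]-[W(\tilde\Gamma_{n+1})-W(\tilde\Gamma_n)].\label{rec}
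\end{align}
Here $\eta_n$ is the conditionally centred version of
\[
\sum_{\text{heavy families of the $m_n$ parents}}\theta(j-\alpha)\ -\sum_{\text{heavy free jumps}}u_j.
\]

Let $\epsilon=\Lambda L/K$, where $\Lambda\ge16$ will be chosen later. The constants below do not depend on $\Lambda$, and $\theta$ is so small that $\epsilon\le1$. By Lemma~\ref{l.skel}, outside an event of probability $\theta$ we have $N_n\le C_1KL$ whenever $\theta Z_n\le H+1$. Let $\zeta$ be the first $n$ at which $\tilde Y_n>H$, or $|D_n|>\epsilon$, or $N_n>C_1KL$. For $n<\zeta$ we have $|\theta m_n-\tilde Y_n|\le C\epsilon$.

\emph{Step~4: sums over a block.} We show that, outside an event of probability $C\theta^3$, all partial sums of \eqref{rec} over the generations $n<\zeta$ of a given block are bounded by $C\sqrt\Lambda\,L/K$.

Use the filtration which contains all Brownian motions and randomizing variables from the start. By Lemma~\ref{l.psi}, the first two terms of \eqref{rec} are $O(qL\delta)$. The variable $\ell_n$ is conditionally binomial with $N_n$ trials and success probability at most $C\delta$. Thus $\theta\ell_n$ has conditional mean $O(qL\delta)$. For $|t|\le K/2$, its centred log-moment generating function is at most $Ct^2\theta^2KL\delta$.

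Next condition also on the red families of generation $n$. Up to centring, $\eta_n$ is the Poisson integral of
\[
\theta(j-\alpha)\mathbf 1_{\{x\le m_nx_*\}}-u_j\mathbf 1_{\{x\le x_j\}},
\]
minus the contribution of those points that are not the first in their interval. The integrand is bounded by $\theta$ where both indicators equal $1$. It is bounded by $\theta j$ between $m_nx_*$ and $x_j$, an interval of length at most $C\epsilon/\theta$. By \eqref{var}, for $|t|\le K/2$ the centred integral has log-moment generating function at most $Ct^2\epsilon\delta/K$.

The contributions of the non-first points are independent over the $m_n\le CL/\theta$ intervals. Each vanishes with probability at least $1-\varpi$. Given that its interval contains a point, it is stochastically dominated by a compound Poisson variable $S$ with jumps $\theta j$ at rates $x_*\hat p_j$, $j>K$. By \eqref{var}, $\E[S^2\e^{KS/2}]\le C\theta\delta/K$. So \eqref{mgf} bounds their total centred log-moment generating function by $Ct^2L\delta/K^2$.

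By the Cauchy-Schwarz inequality, the centred version of $\eta_n-\theta\ell_n$ therefore has log-moment generating function at most $Ct^2\epsilon\delta/K$ for $|t|\le K/4$. Applying \eqref{doob} with $t=K/\sqrt\Lambda$ gives the desired bound for the first line of \eqref{rec}.

For the second line, consider each clock in the filtration of its own process, and stop it when $\theta Z_n>H+1$, respectively $\tilde Y_n>H$. Neither happens before $\zeta$. The conditional means of the increments are
\[
\theta^2m_n(1-\varpi)s^2\qquad\text{and}\qquad\theta\tilde Y_n\tilde s^2(1+O(1/K)).
\]
By \eqref{light}, they are at most $CL\delta/K$, and for $n<\zeta$ they differ by at most $C\epsilon\delta/K$. By \eqref{kac} and \eqref{doob} with $t=K^2$, each clock stays within $CL/K^2$ of the sum of its conditional means. Thus, up to time $\zeta$, both clocks are at most $1$ and $|\Gamma_n-\tilde\Gamma_n|\le C\epsilon/K$. Outside an event of probability $\theta^3$, the oscillation of $W$ on the subintervals of $[0,1]$ of this length is at most $C(\epsilon L/K)^{1/2}=C\sqrt\Lambda\,L/K$. This proves the claim.

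\emph{Step~5.} There are at most $CKL$ blocks. So, with probability at least $1-C\theta$, the bound of Step~4 holds in all of them and, by Bernstein's inequality, $|D_0|\le L/K$. We have $0\le\rho_n\le1$, and the product of the $\rho_n$ over any block except the last is at most $\e^{-c_0}$. Solve \eqref{rec}, sum by parts within each block, and add the resulting geometric series. This gives $|D_n|\le C\sqrt\Lambda\,L/K$ for $n\le\zeta\wedge T$. Choose $\Lambda$ so that this is less than $\epsilon$. Then $\zeta$ can only be caused by $\tilde Y$ exceeding $H$, and the proposition follows.\qed

\section{Proofs of the main theorems}

\noindent{\it Proof of Theorem~\ref{t1}.~~}\emph{Step~1.} We prove \eqref{main} under (H), with $Y$ given by \eqref{psi}. Let $\tau$ be the first time at which $Y$ exceeds $H$. If $y_0\le H$, we combine the couplings of Propositions~\ref{p.tv} and \ref{p.path}. Outside an event of probability $CL^2/K$, we then have $|\theta Z_n-Y_n|\le CL/K$ for $n\le\tau\wedge T$. If $y_0>H$, then $\tau=0$, and $\theta Z_0\ge H-1$ with probability at least $1-\theta$.

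It remains to check that each process is unlikely to fall below $AL$ once it has reached $H-1$, respectively $H$. For $\theta Z$, Doob's inequality for $(1-\theta)^{Z_n}$ bounds this probability by $\e^{1-H+2AL}\le\theta$. For $Y$, put $\lambda_n=\psi_n\circ\dots\circ\psi_{T-1}(1)$. By concavity, $|\log\psi_n(\lambda)|\le|\log\lambda|+|\log\psi_n(1)|$. Lemma~\ref{l.psi} then gives $|\log\lambda_n|\le CqL$, so $1/2\le\lambda_n\le2$. Doob's inequality for the martingale $\e^{-\lambda_nY_n}$ gives the bound $\e^{-H/2+2AL}=\theta$.

\emph{Step~2.} Now let the weights be general, and suppose that \eqref{horizon} holds. Let $N$ be the skeleton with $\kappa=1/(4\theta)$. It has the constant weights $4\theta$ and the same numbers $a_n$, and $N_0$ is binomial with mean $\theta_0z/(4\theta)$. So $N$ satisfies (H) with $4\theta$ in place of $\theta$ and $y_0=\theta_0z$. Apply Step~1 to $N$, with $2A$ in place of $A$. By Lemma~\ref{l.skel}, with probability at least $1-\theta$,
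\[
|(4\theta N_n)\wedge(AL)-(\theta_nZ_n)\wedge(AL)|\le C\theta^{1/2}L,\qquad n\le T.
\]
This gives \eqref{main}.

\emph{Step~3.} In general, let $n_*$ be the first $n$ with $a_0+\dots+a_{n-1}\ge(2A+3)L$. If there is no such $n\le T$, Step~2 applies. Otherwise we use Step~2 up to $n_*$ and keep $Y$ constant afterwards. Let $M_n=(1-\theta_n)^{Z_n}$ and $F=f_0\circ\dots\circ f_{n_*-1}$. The function $x\mapsto(1-F(x))^z=\E(1-x)^{Z_{n_*}}$ is convex. Comparing its values at $\theta_{n_*}$ and $2\theta_{n_*}-\theta_{n_*}^2$, we get
\[
\E[M_{n_*}(1-M_{n_*})]\le z\theta_0(1-\theta_0)^{z-1}\prod_{n<n_*}(1-a_n)\le\theta^{2A+3}.
\]
This also bounds $\E(M_T-M_{n_*})^2$. Hence $\max_{n\ge n_*}|M_n-M_{n_*}|\le\theta^{A+1}$ with probability at least $1-\theta$. The function $(-\log x)\wedge(AL)$ has Lipschitz constant $\theta^{-A}$, and $\theta_nZ_n\le-\log M_n\le(1+\theta)\theta_nZ_n$. So on this event $(\theta_nZ_n)\wedge(AL)$ varies by at most $C\theta L$ after $n_*$. None of the cumulants used depends on $z$, and the proof is complete.\qed

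\noindent{\it Proof of Theorem~\ref{t2}.~~}Let $t_0=0$, and let $t_1<\dots<t_T$ be the jump times of $\gamma_k$ in $(0,t]$. The chain $Z_k(\gamma_k(t_n))$ is a GWVE process. The numbers
\[
\theta_n=1-\exp\{-v_k(t_n,t;1)/k\}
\]
satisfy \eqref{weights} for this chain, and $l/2\le k\theta_n\le U$ for large $k$. Note that $U\ge v_k(t,t;1)=1$. Apply Theorem~\ref{t1}, conditionally on the initial state, with $\theta=U/k$ and $A=U$. Set $Y_k(s)=Y_n/(k\theta_n)$, where $t_n$ is the last of these times not exceeding $s$. Since $AL/(k\theta_n)\ge L$, outside the event in \eqref{main} we have $d(X_k(s),Y_k(s))\le2\varepsilon/l+\e^{-L}$ for all $s\le t$.\qed

The lower bound rests on the fact that an integer-valued compound Poisson variable has variance at least equal to its mean, whereas a binomial variable has smaller variance. We need a bounded version of this fact. For an integer $x\in[m/2,2m]$ and $p\in\mathbb N\cup\{\infty\}$, define
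\[
\Delta(x,p)=m^{-1}\min\{(p-x)^2-p,\ m^{3/2}\},\qquad\Delta(x,\infty)=\sqrt m.
\]
Then $-2\le\Delta\le\sqrt m$.

\begin{lemma}\label{l.test}
For all large $m$, every compound Poisson variable $P$ with jumps in $\{1,2,\dots,\infty\}$ satisfies $\E\Delta(x,P)\ge-m^{-2}$.
\end{lemma}

\pf Let $I=[x-m^{3/5},x+m^{3/5}]$. Outside $I$ we have $\Delta\ge m^{1/5}/2$. We may therefore assume that $\P\{P\notin I\}\le4m^{-1/5}$. Then $|\E\e^{\im\omega P}|\ge1/2$ for $|\omega|\le m^{-3/5}/2$, where $\e^{\im\omega\infty}=0$. Taking logarithms and averaging over $\omega$ shows that the L\'evy measure $\nu$ of $P$ satisfies $\int1\wedge(um^{-3/5})^2\nu(\d u)\le C$.

Write $P=P_1+P_2$, where $P_2$ collects the jumps larger than $3m^{3/5}$. Then $\P\{P_2=0\}\ge\e^{-C}$ and $\Var\,P_1\le Cm^{6/5}$. By independence, $\P\{P_1\notin I\}\le Cm^{-1/5}$, and hence $|\E P_1-x|\le Cm^{3/5}$. Given $P_2>0$, we have $P\notin I$ whenever $P_1\in I$, so the conditional mean of $\Delta$ is positive. Given $P_2=0$, we use
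\[
\E[(P_1-x)^2-P_1]\ge\Var\,P_1-\E P_1\ge0.
\]
The truncation in $\Delta$ acts only when $|P_1-x|>m^{3/4}$. By Bernstein's inequality, it lowers the mean by less than $m^{-2}$.\qed

\noindent{\it Proof of Theorem~\ref{t3}.~~}Put $F_n=Z_k(n)/j$. This is a Galton-Watson process with $F_0=m$ and offspring law $\Bin(j,1/j)$. The process $F_{\lfloor ms\rfloor}/m$ converges to the Feller diffusion $X$ started from $1$.

Suppose that the theorem is false. Then along a subsequence there are couplings in which the distance exceeds $\varepsilon_k$ with probability at most $\varepsilon_k$, where $m\varepsilon_k\to0$. Multiply $Y$ by $k/j$. For every fixed $B$, outside an event of probability $\varepsilon_k$,
\begin{equation}\label{close}
|Y_n-F_n|=o(1)\quad\text{uniformly over those $n\le m$ with $F_n\le Bm$}.
\end{equation}

We may write $Y_{n+1}=S_n(Y_n)$, where $S_n$ is a subordinator with exponent $\psi_n$. Let $[u]=\lfloor u+1/2\rfloor$ and $r(u)=u-[u]$, with $[\infty]=\infty$ and $r(\infty)=0$. Rounding each jump gives $S_n=P_n+R_n$. Here $P_n$ is compound Poisson with jumps in $\{1,2,\dots,\infty\}$. The L\'evy process $R_n$ has jumps bounded by $1/2$, and its mean and variance per unit time are
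\[
\gamma_n=b_n+\int r\,\d\nu_n,\qquad v_n=\int r^2\,\d\nu_n.
\]

\emph{Step~1.} We show that
\begin{equation}\label{rigid}
\max_{m/2\le n<m}m(v_n+|\gamma_n|)\to0.
\end{equation}
It suffices to consider sequences $n=n(k)$ with $n/m\to s\in[1/2,1]$. By \eqref{close}, $Y_n-F_n$ and $Y_{n+1}-F_{n+1}$ tend to $0$ in probability. The event $\{Y_n\ge m/2,\,Y_{n+1}\le3m\}$ has probability bounded away from zero. Since
\[
|\E[\e^{2\pi\im Y_{n+1}}\mid Y_n]|\le\e^{-8v_nY_n}\quad\text{and}\quad\E\e^{2\pi\im Y_{n+1}}\to1,
\]
we get $mv_n\to0$. The same event and \eqref{cb} with $\lambda=1/m$ give $m\psi_n(1/m)\le C$. Therefore $|\gamma_n|\le C$ and $\nu_n([1/2,\infty])\le C$. It follows that $R_n(Y_n)-\gamma_nF_n\to0$ in probability. Hence $\E\e^{\im\omega F_n}\to1$, where $\omega=2\pi\,\mathrm{dist}(\gamma_n,\mathbb Z)$.

We deduce that $m\omega\to0$. Let $G$ be the generating function of $\Bin(j,1/j)$ and $G_r$ its $r$-th iterate. If $\omega>m^{-1/2}$ along a subsequence, then $|G(\e^{\im\omega})|\le\e^{-c/m}$, and
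\[
|\E\e^{\im\omega F_n}|\le\E\e^{-cF_{n-1}/m}\to\E\e^{-cX(s)}<1.
\]
If $c/m\le\omega\le m^{-1/2}$ along a subsequence, put $w_r=1/(1-G_r(\e^{\im\omega}))$. Then $\mathrm{Re}\,w_0=1/2$ and $\sqrt m\le|w_0|\le Cm$. Taylor's formula gives
\[
w_{r+1}=w_r+1/2+O(1/j+1/|w_r|)
\]
as long as $|w_r|$ is large. By induction, $w_r=w_0+r(1/2+o(1))$. So $|1-1/w_n|\le1-c/m$, and $|\E\e^{\im\omega F_n}|=|1-1/w_n|^m$ again stays away from $1$.

Thus $\gamma_n$ is within $o(1/m)$ of an integer. Since $r(u)\ge0$ for $u<1/2$, we have $\gamma_n\ge-(Cv_n)^{1/2}$, so this integer is not negative. If it were positive, then $Y_{n+1}\ge R_n(Y_n)\ge Y_n-o(1)$ in probability. But $\P\{F_{n+1}\le F_n-1\}$ is bounded away from zero. The integer is therefore $0$, which proves \eqref{rigid}.

\emph{Step~2.} Call a finite number {\it bad} if its distance from $\mathbb Z$ exceeds $1/8$. Let $m/2\le n<m$ and $y\le3m$. When $|R_n|$ first reaches $1/4$, it is at most $3/4$. By \eqref{rigid} and Chebyshev's inequality, its further increment up to time $y$ is less than $1/8$ in absolute value with probability at least $1/2$. Hence $\P\{|R_n(y)|\ge1/2\}\le2\P\{R_n(y)\text{ is bad}\}$. The infinite jumps are independent of $R_n$, so
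\begin{equation}\label{round}
\P\{[S_n(y)]\ne P_n(y)\}\le2\P\{S_n(y)\text{ is bad}\}.
\end{equation}

\emph{Step~3.} Let $n_0=\lceil m/2\rceil$. For a sequence $x=(x_n)$ in $\mathbb N\cup\{\infty\}$, put
\[
\Sigma_n(x)=\sum_{n_0\le i<n}\Delta(x_i,x_{i+1}).
\]
Let $\tau(x)$ be the first $n\ge n_0$ at which $n=m$, or $x_n\notin[m/2,2m]$, or $|\Sigma_n(x)|>B\sqrt m$. Up to $\tau(x)$ the sums are well defined and bounded by $(B+1)\sqrt m$.

Given $F_n=x\in[m/2,2m]$, the variable $F_{n+1}$ has mean $x$ and variance $x(1-1/j)$. So $\Delta(F_n,F_{n+1})$ has conditional mean between $-C/j$ and $-1/(2j)$, and bounded conditional second moment. With positive probability, $X$ stays in $(1/2,2)$ during $[1/2,1]$. By Kolmogorov's inequality, we can fix $B$ so that $\P\{\tau(F)=m\}\ge c$. It follows that
\begin{equation}\label{neg}
\E\Sigma_{\tau(F)}(F)\le-cm/j\le-cm^{-1/2}.
\end{equation}

Let $\hat Y_n=[Y_n]$, let $\sigma$ be the first $n>n_0$ at which $Y_n$ is bad, and put $\tau'=\tau(\hat Y)\wedge\sigma$. The probability that $F$ jumps from $[0,2m]$ above $3m$ before time $m$ is less than $m^{-2}$. By \eqref{close}, outside an event of probability $\varepsilon'=\varepsilon_k+m^{-2}$ we therefore have $\tau(\hat Y)=\tau(F)<\sigma$, and the two stopped sums agree. Hence
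\begin{equation}\label{agree}
|\E\Sigma_{\tau'}(\hat Y)-\E\Sigma_{\tau(F)}(F)|\le C\sqrt m\,\varepsilon'.
\end{equation}
On the other hand, Lemma~\ref{l.test} and \eqref{round} show that on $\{n_0\le n<\tau'\}$,
\[
\E[\Delta(\hat Y_n,\hat Y_{n+1})\mid Y_0,\dots,Y_n]\ge-m^{-2}-C\sqrt m\,\P\{\sigma=n+1\mid Y_0,\dots,Y_n\}.
\]
Summing over $n$ and using $\P\{\sigma\le\tau(\hat Y)\}\le\varepsilon'$, we obtain $\E\Sigma_{\tau'}(\hat Y)\ge-1/m-C\sqrt m\,\varepsilon'$. With \eqref{neg} and \eqref{agree}, this gives $m\varepsilon'\ge c$ for large $k$, which contradicts $m\varepsilon_k\to0$.

Finally, the example satisfies (B), and Theorem~\ref{t2} was deduced from Theorem~\ref{t1} with the same exponent. So neither exponent can be increased.\qed

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Arak, T.V. and Zaitsev, A.Yu. (1988): Uniform limit theorems for sums of independent random variables. {\it Proc. Steklov Inst. Math.} {\bf 174}.
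\item Bansaye, V. and Simatos, F. (2015): On the scaling limits of Galton-Watson processes in varying environments. {\it Electron. J. Probab.} {\bf 20}, no.~75.
\item Barbour, A.D. and Hall, P. (1984): On the rate of Poisson convergence. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 95}, 473--480.
\item Borovkov, K. (2002): A note on diffusion-type approximation to branching processes in random environments. {\it Teor. Veroyatnost. i Primenen.} {\bf 47}.
\item Duquesne, T. and Winkel, M. (2007): Growth of L\'evy trees. {\it Probab. Theory Related Fields} {\bf 139}, 313--371.
\item Fang, R. and Li, Z. (2022): Construction of continuous-state branching processes in varying environments. {\it Ann. Appl. Probab.} {\bf 32}; arXiv:2002.09113.
\item Fang, R., Li, Z. and Liu, J. (2022): A scaling limit theorem for Galton-Watson processes in varying environments. arXiv:2204.06339.
\item Feller, W. (1951): Diffusion processes in genetics. {\it Proc. Second Berkeley Symp. Math. Statist. Probab.}, 227--246.
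\item Grimvall, A. (1974): On the convergence of sequences of branching processes. {\it Ann. Probab.} {\bf 2}, 1027--1045.
\item Gumenyuk, P., Hasebe, T. and P\'erez, J.-L. (2022): Loewner theory for Bernstein functions II: applications to inhomogeneous continuous-state branching processes. arXiv:2211.12442.
\item Harremo\"es, P., Johnson, O. and Kontoyiannis, I. (2010): Thinning, entropy, and the law of thin numbers. {\it IEEE Trans. Inform. Theory} {\bf 56}, 4228--4244.
\item Kammerer, N.B. and Stummer, W. (2010): Some distance bounds of branching processes and their diffusion limits. arXiv:1005.3758.
\item Kersting, G. and Vatutin, V. (2017): {\it Discrete Time Branching Processes in Random Environment}. ISTE/Wiley.
\item Konakov, V., Kucher, D. and Mammen, E. (2026): Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142.
\item Kurtz, T.G. (1978): Diffusion approximations for branching processes. In: {\it Branching Processes}, Adv. Probab. Related Topics {\bf 5}, 269--292. Dekker.
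\item Kurtz, T.G. and Rodrigues, E.R. (2011): Poisson representations of branching Markov and measure-valued branching processes. {\it Ann. Probab.} {\bf 39}, 939--984.
\item Lamperti, J. (1967): The limit of a sequence of branching processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 7}, 271--288.
\item Zacharovas, V. and Hwang, H.-K. (2010): A Charlier-Parseval approach to Poisson approximation and its applications. {\it Lith. Math. J.} {\bf 50}, 88--119.
\end{list}

\end{document}
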